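# A short proof that the parallel postulate characterizes the Euclidean plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ge recently proved that a complete Riemannian plane satisfying the parallel axiom is Euclidean. More generally, they proved this for planes without conjugate points in which two random geodesics meet with asymptotic probability one. We give a short proof of both theorems. An elementary inequality for a point and a line, integrated over all lines, bounds the area of a ball directly. No asymptotic cone or compactness theorem is needed.

## 1. Introduction

A *Riemannian plane* is a smooth complete Riemannian surface $M$ diffeomorphic to $\mathbb R^2$. It satisfies the *parallel axiom* if, for every complete geodesic $\ell$ and every point $x\notin\ell$, exactly one unoriented complete geodesic through $x$ is disjoint from $\ell$.

**Theorem A.** *A Riemannian plane satisfying the parallel axiom is isometric to the Euclidean plane.*

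Suppose that $M$ has no conjugate points, and fix $p\in M$. Let $\Gamma_r$ be the set of oriented complete geodesics meeting the open ball $B(p,r)$, with the measure induced by Liouville measure. Let $P(r)$ be the probability that two independent random elements of $\Gamma_r$ intersect transversally somewhere in $M$.

**Theorem B.** *Let $M$ be a Riemannian plane without conjugate points, and let $\lambda=\limsup_{r\to\infty}P(r)$. Then $\lambda=1$ if and only if $M$ is isometric to the Euclidean plane. Moreover, there is a universal constant $C$ such that, if $\lambda>0$,*
$$\lim_{r\to\infty}\frac{\operatorname{Area}B(p,r)}{\pi r^2}\le 1+C\,\frac{1-\lambda}{\lambda^2}.\tag{1}$$

**Previous work.** The problem goes back to Burns and Knieper [BK], who proved flatness under a stronger parallel axiom; see also [Cr, BE]. Bangert and Emmerich [BE] used Hopf's method [H] to show that a plane without conjugate points is flat if $\liminf\operatorname{Area}B(p,r)/\pi r^2=1$. Ge, Guijarro and Solórzano [GGS] proved Theorem A for planes admitting total curvature.

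Theorem A and the equivalence in Theorem B are due to Chen and Ge [CG], whose proof is the only earlier one I know. After establishing quadratic area growth, they build almost isometric charts, take Gromov–Hausdorff limits, and identify the limits as a flat cone. If the cone angle exceeds $2\pi$, they construct two mutually disjoint families of lines on the cone. They transfer these families to $M$ by a four-point Crofton inequality, and use the cone again to control distant intersections.

**What is new.** The contribution of this note is the proof, with the explicit bound (1) as a by-product. Lemmas 1, 4 and 5 below, each a short computation, replace all of Sections 4–6 of [CG].

The idea is as follows. Write the area element about a point $y$ as $J\,dt\,dv$, and let $w\,dt$ be the measure of the lines of $\Gamma_r$ that cross an element of a ray from $y$. If $m$ is the measure of $\Gamma_r$, then the triangle inequality gives $\iint (J/t)\,w\le\pi m$, while the parallel axiom gives $\iint w=\pi m$. So $J/t\le1$ on average. On the other hand, for a typical $y$ and large $r$, the ratio $J/t$ is rarely much smaller than $1$. Hence balls about $y$ have almost Euclidean area, and Hopf's identity gives flatness.

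Some ingredients are borrowed, and are reproved here. Lemma 2 is a variant of [CG, Proposition 2.1]. Lemma 3 is essentially contained in [BE] and [CG, Section 3]; the cutoff in its proof is familiar from Pogorelov's work on stable minimal surfaces [P]. The first bound in (11), and the idea of averaging it over base points, come from [CG, Lemma 4.2].

## 2. Standard facts

Until the end of the proof of Theorem B, $M$ is a Riemannian plane without conjugate points, with curvature $K$. The letter $C$ denotes universal constants, and $z_+=\max(z,0)$. Put
$$\rho_y=d(y,\cdot),\qquad a(y,s)=\frac{\operatorname{Area}B(y,s)}{s^2}.$$

Every exponential map of $M$ is a diffeomorphism. So all geodesics minimize, and two geodesics with different images are either disjoint or *cross*, meaning that they meet exactly once, transversally. A *line* is an oriented complete unit-speed geodesic, up to a shift of its parameter.

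Let $S_x$ be the unit tangent circle at $x$, with angular measure of mass $2\pi$. For $\Omega\subset M$, let $S\Omega$ be the unit tangent bundle over $\Omega$. Write $\gamma_v$ for the geodesic with initial vector $v$, $\Phi_t$ for the geodesic flow, and $X$ for differentiation along it. The Liouville measure $d\mu=dv\,dA$ is invariant under $\Phi_t$. We use four classical facts; for the second and third see [S, Chapter 19] or [Cr, Section 2].

* **Polar coordinates.** For $x=\gamma_v(t)$ with $v\in S_y$ and $t>0$, we have $\nabla\rho_y(x)=\Phi_tv$ and $dA=J_v(t)\,dt\,dv$. Here $J_v''+KJ_v=0$ along $\gamma_v$, with $J_v(0)=0$ and $J_v'(0)=1$.

* **Santaló's formula.** The measure $d\sigma$ on the space $\Gamma$ of lines satisfies
$$\int_{SM}F\,d\mu=\int_\Gamma\int_{\mathbb R}F(\dot\sigma(t))\,dt\,d\sigma$$
for nonnegative or integrable Borel functions $F$. The lines through a given point form a null set.

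* **Crofton's formula.** Parametrize the lines crossing a given line $\gamma$ by the crossing point $\gamma(t)$ and their direction $u\in S_{\gamma(t)}$. Then $d\sigma=|\sin\angle(u,\dot\gamma(t))|\,du\,dt$.

* **Hopf's Riccati solution** ([H]; [BE, Lemma 2.2]). There is a locally bounded Borel function $U:SM\to\mathbb R$, differentiable along the flow, with
$$XU+U^2+K=0.\tag{2}$$

## 3. A point and a line

**Lemma 1.** *Let $\sigma$ be a line at distance $c>0$ from a point $y$. Put $\rho(t)=d(y,\sigma(t))$, and let $\alpha(t)\in[0,\pi/2]$ be the angle between $\sigma$ and the radial direction, so that $\cos\alpha=|\rho'|$. Then*
$$\int_{\mathbb R}\sin^2\alpha\,dt\le2\pi c,\qquad\int_{\mathbb R}\frac{\sin\alpha}{\rho}\,dt\le\pi .$$

*Proof.* Choose the parameter so that $\rho(0)=c$, and define $\beta(t)\in(0,\pi/2]$ by $\sin\beta=c/\rho$. Let
$$g(z)=\int_c^z\sqrt{1-c^2/\tau^2}\,d\tau=\sqrt{z^2-c^2}-c\arccos\frac cz .$$
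Then $|(g\circ\rho)'|=\cos\alpha\cos\beta$, and $g(z)=z-\pi c/2+o(1)$ as $z\to\infty$. Since $\sigma$ minimizes, $\rho(\pm T)\to\infty$ and $\rho(T)+\rho(-T)\ge2T$. Hence
$$\int_{-T}^T\cos\alpha\cos\beta\,dt\ \ge\ g(\rho(T))+g(\rho(-T))\ \ge\ 2T-\pi c+o(1).$$
As $\sin^2\alpha+\sin^2\beta\le2(1-\cos\alpha\cos\beta)$, we obtain
$$\int_{\mathbb R}(\sin^2\alpha+\sin^2\beta)\,dt\le2\pi c .$$
The integrand is at least $\sin^2\alpha$. It is also at least $2\sin\alpha\sin\beta=2c\sin\alpha/\rho$. ∎

The second inequality says that the Alexandrov development of $\sigma$ with respect to $y$ subtends an angle of at most $\pi$. It is an equality in the Euclidean plane.

## 4. Counting crossings

Fix $r>0$. Write $B=B(p,r)$ and $P=P(r)$, and let $m$ be the measure of $\Gamma_r$. Every line of $\Gamma_r$ spends time at least $2$ in $B(p,r+1)$, and time at most $2r$ in $B$. So Santaló's formula gives $m<\infty$ and
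$$\pi\operatorname{Area}B\le rm.\tag{3}$$

For $x\in M$ and $v\in S_x$, define
$$I_x=\{u\in S_x:\gamma_u\in\Gamma_r\},\qquad\omega(x)=\int_{I_x}du,\qquad w(v)=\int_{I_x}|\sin\angle(u,v)|\,du .$$
Clearly $0\le w\le4$, $w(-v)=w(v)$, and $w=4$ on $SB$. Since $B$ is connected, $I_x$ is the union of an arc and its antipodal arc, or the whole circle. Thus $|\sin\angle(u,v)|\le\omega(x)$ for $u,v\in I_x$, and so
$$w(v)\le\omega(x)^2\qquad\text{for }v\in I_x.\tag{4}$$

Let $n(\gamma)\le m$ be the measure of the lines of $\Gamma_r$ that cross $\gamma$. By Crofton's formula,
$$n(\gamma_v)=\int_{\mathbb R}w(\Phi_tv)\,dt.\tag{5}$$
By the definition of $P$, we have $\int_{\Gamma_r}n(\gamma)\,d\gamma=Pm^2$. Santaló's formula therefore gives
$$\int_{SB}\bigl(m-n(\gamma_v)\bigr)\,d\mu(v)\le2r(1-P)m^2.\tag{6}$$

**Lemma 2.** $\displaystyle Pm^2\le\int_M\omega^3\,dA\le Crm$.

*Proof.* By (5), Santaló's formula and (4),
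$$Pm^2=\int_M\int_{I_x}w\,dv\,dA\le\int_M\omega^3\,dA .$$
For $x\ne p$, the set of $u\in S_x$ with $|\sin\angle(u,\nabla\rho_p)|\le\tau$ has measure at most $2\pi\tau$. For $\tau=\omega(x)/4\pi$, at least half of $I_x$ lies outside this set. Hence
$$\omega(x)^3\le32\pi^2\int_{I_x}\sin^2\angle(u,\nabla\rho_p)\,du .$$
Integrate over $M$, and apply Santaló's formula and the first inequality of Lemma 1 with $y=p$. This gives $\int_M\omega^3\,dA\le32\pi^2\cdot2\pi r\cdot m$. ∎

## 5. Hopf's identity

Put
$$E=\int_{SM}U^2\,d\mu,\qquad\eta(r)=\frac1r\int_{SB(p,r)}|U|\,d\mu .$$

**Lemma 3.** *Suppose $\liminf_{r\to\infty}a(p,r)<\infty$. Then $E<\infty$, and as $r\to\infty$,*
$$\eta(r)\to0,\qquad a(p,r)\to\pi+\frac E{4\pi},\qquad\inf_{y\in B(p,r/3)}a\bigl(y,\tfrac23r\bigr)\ge\pi+\frac E{16\pi}-o(1).$$

*Proof.* For $y\in M$ and $s>0$, let $f=(1-\rho_y/s)_+$ and $a=a(y,s)$. Two integrations by parts give
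$$\int_MKf^2\,dA=-\int_{S_y}\int_0^sJ_v''(t)\Bigl(1-\frac ts\Bigr)^2dt\,dv=2\pi-2a .$$
By (2), $X(f^2U)=2fU\,Xf-f^2U^2-f^2K$. The left side integrates to zero along every line, and hence over $SM$. Thus, in $L^2(\mu)$,
$$\|fU\|^2-2\langle fU,Xf\rangle=4\pi(a-\pi).\tag{7}$$
Since $\|Xf\|^2=\pi a$, we have $2|\langle fU,Xf\rangle|\le\frac12\|fU\|^2+2\pi a$. So (7) implies
$$\|fU\|^2\le12\pi a,\qquad a\le2\pi+\|fU\|^2 .$$

Take $y=p$. As $s\to\infty$ we have $f\uparrow1$, so the first inequality gives $E<\infty$. The second then shows that $a(p,\cdot)$ is bounded. For fixed $b$, Cauchy–Schwarz gives
$$\eta(r)\le\frac1r\int_{SB(p,b)}|U|\,d\mu+\Bigl(2\pi a(p,r)\int_{SM\setminus SB(p,b)}U^2\,d\mu\Bigr)^{1/2}.$$
Letting $r\to\infty$ and then $b\to\infty$ shows that $\eta(r)\to0$.

If $B(y,s)\subset B(p,r)$, then $|\langle fU,Xf\rangle|\le(r/s)\,\eta(r)$. So (7) with $y=p$ and $s=r$ gives the limit of $a(p,r)$. If $y\in B(p,r/3)$ and $s=\frac23r$, then
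$$f\ge\Bigl(\frac12-\frac{3\rho_p}{2r}\Bigr)_+ ,$$
and the right side increases to $\frac12$ as $r\to\infty$. Hence $\|fU\|^2\ge E/4-o(1)$ uniformly in $y$, and (7) gives the last assertion. ∎

## 6. Crossings bound area

Keep the notation of Section 4. We measure the shortfall of $J_v(t)$ below its Euclidean value $t$ by
$$\delta(v)=\int_0^\infty\Bigl(1-\frac{J_v(t)}t\Bigr)_+w(\Phi_tv)\,dt .$$
The next lemma is the main step.

**Lemma 4.** *If $B(y,s)\subset B$, then*
$$4s\bigl(a(y,s)-\pi\bigr)\le\frac12\int_{S_y}\bigl(m-n(\gamma_v)\bigr)\,dv+\int_{S_y}\delta(v)\,dv .$$

*Proof.* Write $\iint$ for $\int_{S_y}\int_0^\infty\cdots\,dt\,dv$, and abbreviate $J=J_v(t)$ and $w=w(\Phi_tv)$. Polar coordinates, Santaló's formula and the second inequality of Lemma 1 give
$$\iint\frac Jt\,w=\int_M\int_{I_x}\frac{|\sin\angle(u,\nabla\rho_y)|}{\rho_y}\,du\,dA=\int_{\Gamma_r}\int_{\mathbb R}\frac{\sin\alpha}\rho\,dt\,d\sigma\le\pi m.\tag{8}$$
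Since $w$ is even, (5) gives
$$\iint w=\frac12\int_{S_y}n(\gamma_v)\,dv.\tag{9}$$
Finally, $w=4$ for $t<s$, so
$$4s\bigl(a(y,s)-\pi\bigr)=\frac4s\int_{S_y}\int_0^s(J-t)\,dt\,dv\le\iint\Bigl(\frac Jt-1\Bigr)_+w.\tag{10}$$
The right side of (10) equals $\iint(J/t)\,w-\iint w+\int_{S_y}\delta\,dv$. Now apply (8) and (9). ∎

**Lemma 5.** *Let $\varepsilon>0$, $R=r/\varepsilon^3$, and $D(v)=\int_0^R|U(\Phi_tv)|\,dt$. For every $y\in B$,*
$$\int_{S_y}\delta\,dv\le(12R+m)\int_{S_y}D\,dv+C\varepsilon(r+m).$$

*Proof.* Let $v\in S_y$, and write $D=D(v)$ and $J=J_v$. If $D>1$, then $\delta(v)\le m\le mD$ by (5).

Suppose $D\le1$. By (2), the function $j(t)=\exp\int_0^tU(\Phi_\tau v)\,d\tau$ solves the Jacobi equation. Therefore $J=jh$, where $h(t)=\int_0^tj^{-2}\,d\tau$. We have $e^{-D}\le j\le e^D$ on $[0,R]$, and $J^{-2}=h'/h^2$ on $(0,\infty)$. Consequently
$$J(t)\ge e^{-3D}t\quad(0\le t\le R),\qquad\int_R^\infty\frac{dt}{J^2}\le\frac1{h(R)}\le\frac{e^2}R.\tag{11}$$
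By the first bound and $w\le4$, the interval $[0,R]$ contributes at most $12RD$ to $\delta(v)$.

For $t>R$ we use (4), which applies because $\gamma_v\in\Gamma_r$. With $\omega=\omega(\gamma_v(t))$,
$$w(\Phi_tv)\le\omega^2\le\frac{r^2}{\varepsilon^2J^2}+\frac\varepsilon r\,\omega^3J .$$
Indeed, the first summand is at least $\omega^2$ if $\omega J\le r/\varepsilon$, and otherwise the second is. By the second bound in (11), we conclude that for every value of $D$,
$$\delta(v)\le(12R+m)D+e^2\varepsilon r+\frac\varepsilon r\int_0^\infty\omega^3J\,dt .$$
Integrate over $S_y$. The last term becomes $(\varepsilon/r)\int_M\omega^3\,dA$, which is at most $C\varepsilon m$ by Lemma 2. ∎

## 7. Proofs of the theorems

*Proof of Theorem B.* Suppose $\lambda>0$, and let $r\to\infty$ along a sequence on which $P(r)\to\lambda$. For large $r$ in this sequence, Lemma 2 gives $m\le Cr/\lambda$, and then (3) gives $a(p,r)\le C/\lambda$. So Lemma 3 applies. In particular, $B(p,r/3)$ has area at least $r^2/3$ for large $r$, because $\pi>3$.

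Fix $\varepsilon>0$, and let $R$ and $D$ be as in Lemma 5. By the invariance of $\mu$,
$$\int_{SB}D\,d\mu\le R\int_{SB(p,R+r)}|U|\,d\mu=R(R+r)\,\eta(R+r)=o(r^2).\tag{12}$$
Combine Lemmas 4 and 5 with $s=\frac23r$, and average over $y\in B(p,r/3)$. Using Lemma 3 on the left, and (6) and (12) on the right, we get
$$\frac{8r}3\Bigl(\frac E{16\pi}-o(1)\Bigr)\le\frac3{r^2}\Bigl(r(1-P)m^2+(12R+m)\,o(r^2)\Bigr)+C\varepsilon(r+m).$$
Divide by $r$, let $r\to\infty$ along the sequence, and then let $\varepsilon\to0$. The result is
$$E\le C\,\frac{1-\lambda}{\lambda^2}.$$
Together with the limit of $a(p,r)$ in Lemma 3, this proves (1).

If $\lambda=1$, then $E=0$. So $U$ vanishes identically along almost every line, and by (2) so does $K$. By continuity $K\equiv0$. Being complete and simply connected, $M$ is the Euclidean plane. Conversely, almost every pair of Euclidean lines crosses, so $P(r)=1$ for all $r$ in the Euclidean plane. ∎

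*Proof of Theorem A.* A Riemannian plane satisfying the parallel axiom has no conjugate points [BK, Proposition 1.7]. We now follow the reduction in [CG]. Fix a line $\ell$. By the axiom, each circle $S_x$ contains only two vectors whose geodesics do not cross $\ell$. These vectors form a $\mu$-null set, so by Santaló's formula almost every line crosses $\ell$. Hence $P(r)=1$ for all $r$, and Theorem B applies. ∎

As Chen and Ge observe, Theorem B also answers the question of Croke and Knieper [Cr, Question 1.5]. If almost every pair of geodesics in a Riemannian plane meets exactly once, then there are no conjugate points [Cr, proof of Corollary 1.3]. Then $P\equiv1$, so the plane is Euclidean.
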